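# Preventing Small Cuts and Short Paths in Planar Graphs: Polylogarithmic Approximations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the approximability of Weighted Min $(s,t)$-Cut Prevention and Shortest-Path Interdiction on planar graphs. The known ratios are polynomial, $O(\sqrt n)$ even for unit weights. We obtain the ratio $O(\log^4 n\cdot\log(nU))$ in quasi-polynomial time, where $U$ is the required cut capacity or distance. For every fixed $\varepsilon>0$, we obtain the ratio $O(n^\varepsilon\log(2U))$ in polynomial time. The algorithm is deterministic, meets the requirement exactly, and allows directed graphs. The same bounds hold for planar fixed-charge network flow with any number of sources and sinks. On general graphs, that problem has no such polylogarithmic approximation unless NP has quasi-polynomial-time algorithms.

## 1 Introduction

Two basic tasks in network interdiction are to fortify a network so that it has no small $(s,t)$-cut, and to damage a network so that it has no short $(s,t)$-path. Grüttemeier, Komusiewicz, Morawietz, and Sommer [12] determined the parameterized complexity of the first task for many parameters. We ask how well the two tasks can be approximated when no parameter is small. We consider planar graphs, the usual model for road and supply networks.

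> **Weighted Min $(s,t)$-Cut Prevention (WMCP)**
> **Input:** A graph $G=(V,E)$, vertices $s,t$, edge costs $c$, edge capacities $\omega$, and an integer $a$.
> **Task:** Find a cheapest $D\subseteq E$ such that every $(s,t)$-cut disjoint from $D$ has capacity more than $a$.

> **Shortest-Path Interdiction (SPI)**
> **Input:** A graph $G=(V,E)$, vertices $s,t$, edge costs $c$, edge lengths $\omega$, and an integer $L$.
> **Task:** Find a cheapest $D\subseteq E$ such that every $(s,t)$-path in $G-D$ has length at least $L$.

With unit weights, these problems are called MCP and Length-Bounded Cut. WMCP is a special case of a classical network design problem.

> **Fixed-Charge Flow (FCF)**
> **Input:** A digraph $G=(V,E)$, arc costs $c$, arc capacities $u$, and supplies $b:V\to\mathbb Z$.
> **Task:** Find a cheapest $F\subseteq E$ that carries a flow $0\le f\le u$ with net outflow $b(v)$ at every vertex $v$.

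**Related Work.** MCP is equivalent to Minimum Shared Edges [14], which is fixed-parameter tractable in $a$ on undirected graphs [9, 12]. MCP and Length-Bounded Cut remain NP-hard on planar graphs [8, 10]; see also [18].

On planar graphs, Assadi et al. [2] give an $O(\sqrt n)$-approximation for Minimum Shared Edges. The algorithm of Baier et al. [3] has the same ratio for Length-Bounded Cut. To our knowledge, no subpolynomial ratio has been published for any of the three problems on planar graphs. The cut relaxation of FCF has integrality gap $\Omega(n)$ on a planar single-pair instance [5], even with the knapsack-cover inequalities of [4]. A logarithmic ratio is known for one special case of planar FCF, Directed Steiner Tree [11], which has one source and no capacities.

On general graphs, single-pair FCF is Label-Cover-hard, even in the undirected case [5, 6]. This excludes a polylogarithmic ratio in quasi-polynomial time unless $\mathrm{NP}\subseteq\mathrm{DTIME}(n^{\operatorname{polylog} n})$. Length-Bounded Cut has no constant-factor approximation under the Unique Games Conjecture [15].

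**Our Results.** Let $n$ be the number of vertices plus edges; for simple planar graphs this is $O(|V|)$. Let $U$ be $a+1$ for WMCP, $L$ for SPI, and the total positive supply for FCF.

**Theorem 1.** *For every integer $r$ with $1\le r\le\lceil\log n\rceil$, there is a deterministic algorithm for WMCP, SPI, and FCF on directed or undirected planar graphs with approximation ratio*
$$O\big(n^{6/r}\,r^2\log^2 n\cdot\log(nU)\big)$$
*and running time $n^{O(r)}\cdot|I|^{O(1)}$, where $|I|$ is the encoding length.*

Choosing $r$ constant or $r=\lceil\log n\rceil$ gives the following ratios.

| Planar problem | Previous ratio | Polynomial time | Quasi-polynomial time |
|---|---|---|---|
| MCP | $O(\sqrt n)$ [2] | $O(n^\varepsilon)$ | $O(\log^5 n)$ |
| Length-Bounded Cut | $O(\sqrt n)$ [3] | $O(n^\varepsilon)$ | $O(\log^5 n)$ |
| WMCP, SPI, FCF | polynomial in $n$ | $O(n^\varepsilon\log(2U))$ | $O(\log^4 n\log(nU))$ |

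The theorem extends to flows with arbitrary nondecreasing arc costs and to the deletion of negative cycles (Section 5.1). We do not know whether a polylogarithmic ratio is possible in polynomial time.

The proof has three steps.

1. Every planar circulation can be assembled from single arcs by shallow series and parallel composition, using each arc only a few times (Section 3). This is the main new ingredient.
2. A recursive search competes in cost with every such assembly, but it overloads arcs by some factor $\alpha$ (Section 4).
3. We divide the result by $\alpha$ and repeat in the residual network, which is again planar. The overload thereby becomes a factor in the cost (Section 5).

The second step uses known ideas: recursive greedy search as in Chekuri and Pál [7], and exponential prices for congestion as in Aspnes et al. [1]. Choosing the rate of the exponential inversely to the recursion depth follows the rounding analyses for degree-bounded Steiner trees [13] and robust paths [16].

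## 2 Preliminaries

Costs, capacities, and lengths are nonnegative integers, and $\log$ has base two. Parallel arcs and loops are allowed. We assume that instances are feasible and that $U\ge1$, and we write OPT for the optimum cost.

A *flow* in a digraph is a vector $y\in\mathbb R_{\ge0}^E$. We denote its vector of net outflows by $\partial y$ and the total cost of the arcs with $y_e>0$ by $c(y)$. It is a *circulation* if $\partial y=0$. An integral flow is *two-terminal* if $\partial y=w(\mathbf 1_v-\mathbf 1_{v'})$ for some vertices $v,v'$ and some $w\ge0$. This includes integral circulations. A *closed trail* is a closed directed walk without repeated arcs, and we identify it with its incidence vector.

We use three standard facts.

- A circulation with $j$ nonzero entries is a nonnegative combination of at most $j$ simple directed cycles.
- For integral $u$, the polytope of circulations $f\le u$ is integral.
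- Let $G$ be a weakly connected plane digraph, and let the dual arc $e^*$ cross $e$ from left to right. A vector $\varphi\in\mathbb R^E$ satisfies flow conservation in the dual if and only if there is a potential $\pi:V\to\mathbb R$ with $\varphi_e=\pi(v')-\pi(v)$ for every arc $e=(v,v')$.

Our algorithm solves the following common generalization of the three problems.

> **Fixed-Charge Circulation (FCC)**
> **Input:** A digraph $G=(V,E)$, arc costs $c$, arc capacities $u$, gains $g\in\{-1,0,1\}^E$, and an integer $\Gamma\ge1$.
> **Task:** Find a cheapest $F\subseteq E$ that carries a circulation $f\le u$ with $g\cdot f\ge\Gamma$.

### 2.1 Basic Observations

Each reduction below takes polynomial time, preserves planarity, and increases $n$ by at most a constant factor. It does not increase the optimum, and solutions translate back at no extra cost. An arc of cost zero is called *free*.

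**Lemma 1.** *WMCP reduces to FCF with total supply $a+1$.*

*Proof.* For each edge $e$ and each direction in which it may be used, create a free arc of capacity $\omega(e)$ and a *paid* arc of capacity $a+1$ and cost $c(e)$. Set $b=(a+1)(\mathbf 1_s-\mathbf 1_t)$.

$(\Rightarrow)$ Let $D$ be a solution. After raising the capacities in $D$ by $a+1$, every $(s,t)$-cut has capacity at least $a+1$. Hence there is a flow of value $a+1$ that uses every edge in at most one direction. It needs at most one paid arc per edge of $D$ and no other paid arc.

$(\Leftarrow)$ Given $F$, protect all edges that have a paid arc in $F$. The flow crosses every unprotected cut on free arcs, so such a cut has capacity at least $a+1$. ∎

In the same way, undirected FCF reduces to directed FCF by using two opposite arcs per edge. The next construction is due to Miller and Naor [17].

**Lemma 2.** *FCF reduces to FCC with $\Gamma\le nU$.*

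*Proof.* Take a spanning forest of the underlying undirected graph. There is a unique way to route the supplies $-b$ in this forest, and it sends at most $U$ units over each edge. Beside each edge that is used, draw a free arc with gain one whose direction and capacity match this routing. All original arcs get gain zero. Let $\Gamma$ be the total capacity of the new arcs.

A circulation has gain at least $\Gamma$ exactly if it saturates all new arcs. This holds exactly if its restriction to the original arcs has net outflow $b$. ∎

**Lemma 3.** *Planar SPI reduces to FCC with $\Gamma=L$.*

*Proof.* First let $G$ be directed. We may assume that it is weakly connected. Replace each dual arc $e^*$ by three arcs:

- a free arc along $e^*$ with capacity $\omega(e)$;
- a paid arc along $e^*$ with capacity $L$ and cost $c(e)$;
- a free arc against $e^*$ with capacity $L$.

For a circulation $f$, the net flows $\varphi_e$ along the arcs $e^*$ are the differences of a potential $\pi$. Fix an $(s,t)$-path in the underlying undirected graph of $G$. Then $\pi(t)-\pi(s)$ is the signed sum of the $\varphi_e$ along this path. We can therefore choose gains in $\{-1,0,1\}$ with $g\cdot f=\pi(t)-\pi(s)$.

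$(\Rightarrow)$ For a solution $D$, let $\pi(v)=\min\{L,\operatorname{dist}_{G-D}(s,v)\}$. Its differences satisfy $|\varphi_e|\le L$ for all $e$ and $\varphi_e\le\omega(e)$ for $e\notin D$. This gives a circulation of gain $L$ that uses only paid arcs of $D$.

$(\Leftarrow)$ Given $F$, let $D$ consist of the arcs whose paid arc is in $F$. We obtain a potential with $\pi(t)-\pi(s)\ge L$ and $\varphi_e\le\omega(e)$ for all $e\notin D$. Thus every $(s,t)$-path in $G-D$ has length at least $L$.

If $G$ is undirected, replace each edge by two opposite arcs. In $(\Rightarrow)$, at most one of the two has $\varphi_e>\omega(e)$, so each edge is paid for at most once. In $(\Leftarrow)$, delete an edge if one of its arcs is deleted. ∎

For the rest of the paper, we fix an integer $r$ with $1\le r\le\lceil\log n\rceil$ and set
$$N=2n^3,\qquad K=\lceil N^{1/r}\rceil,\qquad \kappa=4Kr\,\lceil 1+\log(N+1)\rceil .$$

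## 3 Decomposing Planar Circulations

A decomposition into cycles may use an expensive arc very often, and a search for single cycles would pay for the arc each time. The following decomposition lets many cycles share a payment.

**Definition 1.** A *formula* for an integral flow $h$ is an ordered rooted tree whose leaves are labelled with vectors $w\mathbf 1_e$, for positive integers $w$, that sum to $h$. The *value* of a node is the sum of the labels in its subtree. We require that the values of any consecutive children of a node sum to a two-terminal flow. The *multiplicity* of an arc $e$ is the number of leaves labelled with a multiple of $\mathbf 1_e$.

Throughout this section, $h$ is a nonzero integral circulation in a planar digraph with $\|h\|_1\le N$.

**Lemma 4.** *The circulation $h$ is a sum of at most $N$ closed trails that can be partitioned into linearly ordered classes such that*

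1. *any two trails visit their common arcs in the same cyclic order,*
2. *in each class, the trails containing a given arc are consecutive, and*
3. *each arc occurs in at most $2+2\log(N+1)$ classes.*

*Proof.* Draw the graph on the sphere, and thicken the vertices to discs and the arcs to bands. In the band of $e$, draw $h_e$ parallel strands in the direction of $e$. Also draw a segment $T_e$ across the band that crosses each strand once.

Equally many strands enter and leave each disc. So on the boundary of the disc, some entering strand is next to a leaving one. Join the two by a chord and repeat with the remaining strands. The chords do not cross, and we obtain at most $N$ pairwise disjoint, directed, simple closed curves.

By the Jordan curve theorem, the crossings of one curve with $T_e$ alternate in direction along $T_e$. All strands cross $T_e$ in the same direction, so each curve crosses it at most once. The curves are therefore closed trails, and they sum to $h$.

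Any two curves bound an annulus. For each common arc $e$, the part of $T_e$ between the two curves crosses this annulus, and these parts are pairwise disjoint. Both curves cross $T_e$ in the same direction, so they run around the annulus in the same sense. This proves 1.

Now form the graph whose nodes are the regions into which the curves divide the sphere, and whose edges are the curves. Every curve separates the sphere, so this graph is a tree with at most $N+1$ nodes. Following $T_e$ gives a walk in the tree without repeated edges. Hence the trails containing $e$ form a path in the tree.

We apply the heavy-path decomposition [19]. Root the tree. At each inner node, call the edge to one child with a largest subtree *heavy*. Put each heavy edge into the same class as the edge directly above it, if there is one. Each class is then a downward path, which orders it.

Two paths in a tree intersect in a path, which proves 2. A downward path changes class only when it enters an edge that is not heavy, and then the subtree size at least halves. It therefore meets at most $1+\log(N+1)$ classes. Every path consists of at most two downward paths, which proves 3. ∎

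**Lemma 5.** *There is a formula for $h$ of depth at most $2r+2$ in which every arc has multiplicity at most $\kappa$.*

*Proof.* Consider a class from Lemma 4. It has at most $K^r$ trails. Split it into at most $K$ nonempty intervals of at most $K^{r-1}$ trails each, and continue for $r$ levels until singletons remain. We call all these intervals, including the class itself, *blocks*. They form a tree.

For a block $B$, let $E(B)$ be the set of arcs that lie on all trails of $B$. If $B'$ is a child of $B$, then $E(B)\subseteq E(B')$. By Lemma 4, all trails of $B$ visit $E(B)$ in the same cyclic order.

For $e\in E(B)$, let $e^+$ be its successor in this order, with $e^+=e$ if $E(B)=\{e\}$. Let $W(B,e)$ be the sum, over the trails of $B$, of their parts strictly between $e$ and $e^+$. This flow sends $|B|$ units from the head of $e$ to the tail of $e^+$.

For a block on the last level we have $W(B,e)=0$. For every other block,
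$$W(B,e)=\sum_{B'\text{ child of }B}\Big[W(B',e)+|B'|\mathbf 1_{e_1}+W(B',e_1)+\dots+|B'|\mathbf 1_{e_j}+W(B',e_j)\Big],\tag{1}$$
where $e_1,\dots,e_j$ are the arcs of $E(B')$ strictly between $e$ and $e^+$, in order.

Within a bracket, each term sends $|B'|$ units and starts where the previous term ends. All brackets send flow from the head of $e$ to the tail of $e^+$. Thus consecutive terms of a bracket sum to a two-terminal flow, and so do consecutive brackets.

Call a block $B$ *topmost* if $E(B)\neq\emptyset$ and no proper ancestor has this property. Since $E(B)\ne\emptyset$ for singletons, the topmost blocks partition the trails. Therefore
$$h=\sum_{B\text{ topmost}}\Big[\sum_{e\in E(B)}\big(|B|\mathbf 1_e+W(B,e)\big)\Big].\tag{2}$$
Here $B$ ranges over all classes, and the inner sum follows the cyclic order. Again each term in a bracket sends $|B|$ units and starts where the previous one ends. Each bracket is a circulation.

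Start with (2), expand recursively by (1), and delete all nodes of value zero. Each of the at most $r+1$ rounds of expansion adds two levels. We obtain a formula for $h$ of depth at most $2r+2$.

It remains to bound the multiplicities. For a child $B'$ of $B$, each arc of $E(B')\setminus E(B)$ lies between $e$ and $e^+$ for exactly one $e\in E(B)$, provided $E(B)\ne\emptyset$. By induction from the topmost blocks, every term $W(B,e)$ thus occurs exactly once in the expansion. Consequently, an arc $e$ has exactly one leaf for each block $B$ that is highest in its tree subject to $e\in E(B)$.

In one class, the trails containing $e$ form an interval. If this interval is the whole class, there is one such block. Otherwise, the parent of each such block meets the interval without being contained in it. There are at most two such parents per level, and hence at most $2Kr$ such blocks. By part 3 of Lemma 4, the multiplicity of $e$ is at most $\kappa$. ∎

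**Lemma 6.** *A formula of depth at most $d$ with at most $K^j$ leaves can be turned into a formula with the same leaves, depth at most $d+j$, and at most $2K$ children per node.*

*Proof.* We use induction on $d+j$. If $d=0$ or $j=0$, there is only one leaf, and it is the desired formula.

Otherwise, number the leaves from left to right, starting with one. Mark each child of the root whose subtree contains a leaf numbered by a multiple of $K^{j-1}$. At most $K$ children are marked. The others form at most $K$ maximal runs of consecutive children, each with fewer than $K^{j-1}$ leaves.

Put each run below a new node. The result is a formula whose root has at most $2K$ children. Apply induction with $(d-1,j)$ to the marked children and with $(d,j-1)$ to the new nodes. ∎

The formula of Lemma 5 has at most $\|h\|_1\le K^r$ leaves. Together with Lemma 6, this gives the following.

**Theorem 2.** *Every nonzero integral circulation $h$ in a planar digraph with $\|h\|_1\le N$ has a formula with depth at most $3r+2$, at most $2K$ children per node, and multiplicities at most $\kappa$.*

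## 4 Finding a Circulation with Small Overload

In this section, the digraph has at most $n$ vertices and $2n$ arcs, integer capacities $1\le u_e\le N$, and gains in $\{-1,0,1\}$. We set
$$k=2K,\qquad H=3r+2,\qquad \lambda=\frac1{6kH},\qquad \alpha=\Big\lceil\frac{\log(1+6\kappa n)}{\lambda}\Big\rceil .$$

The *signature* of a flow $y$ is $\sigma(y)=(\partial y,\;g\cdot y)$, which is linear in $y$. Let $S$ be the set of pairs $(w(\mathbf 1_v-\mathbf 1_{v'}),\,p)$ with vertices $v,v'$ and integers $0\le w\le N$ and $|p|\le N$. Then $|S|=n^{O(1)}$, and $S$ contains the signature of every two-terminal flow $y$ with $\|y\|_1\le N$.

Plain dynamic programming over signatures would not notice when different parts of a formula use the same arc. We therefore charge for load. Let $q_e=1+\lambda/u_e$. For positive *prices* $\ell\in\mathbb Q^E$ and an integral flow $y$, define
$$\Phi_\ell(y)=c(y)+\sum_{e}\ell_e\big(q_e^{\,y_e}-1\big).$$
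Let $\ell^y$ denote the updated prices $\ell^y_e=\ell_e\,q_e^{\,y_e}$. The load terms telescope, and $c(y+y')\le c(y)+c(y')$. Hence
$$\Phi_\ell(y+y')\le\Phi_\ell(y)+\Phi_{\ell^y}(y').\tag{3}$$

The procedure $\mathrm{Search}(d,\ell)$ returns a table that stores, for each signature in $S$, at most one flow with that signature. Among the flows *offered* to a table for a signature, it keeps one that minimizes $\Phi_\ell$. Flows with a signature outside $S$ are ignored.

1. If $d=0$, offer the zero flow and all flows $w\mathbf 1_e$ with $1\le w\le u_e$ to an empty table, and return it.
2. Otherwise, let the table $Y_0$ contain only the zero flow. For $i=1,\dots,k$, build $Y_i$ as follows: for every $y$ in $Y_{i-1}$ and every $y'$ in $\mathrm{Search}(d-1,\ell^y)$, offer $y+y'$ to $Y_i$. Return $Y_k$.

Each call makes at most $k|S|$ recursive calls. All flows that occur during $\mathrm{Search}(H,\ell)$ have entries at most $k^HN=n^{O(r)}$. With exact rational arithmetic, this call thus takes $n^{O(r)}$ time, up to a factor polynomial in the encoding length of $c$ and $\ell$.

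For the analysis, fix a flow $h\le u$ with $\|h\|_1\le N$, and a formula for $h$ of depth at most $H$ with at most $k$ children per node. By adding inner nodes and leaves of value zero, we may assume that all leaves have depth $H$ and all inner nodes have exactly $k$ children.

For a node $\nu$, let $h_\nu$ be its value. Let $c_\nu$ be the sum of the arc costs over the nonzero leaves in its subtree, counted with multiplicity. Set
$$P_\ell(\nu)=c_\nu+2\lambda\sum_e\ell_e\,\frac{h_\nu(e)}{u_e}.$$
For an inner node, $P_\ell(\nu)$ is the sum of $P_\ell$ over its children.

**Lemma 7.** *For every node $\nu$ of height $d$ and all prices $\ell$, the table $\mathrm{Search}(d,\ell)$ contains a flow $y$ with $\sigma(y)=\sigma(h_\nu)$ and $\Phi_\ell(y)\le\exp(d/H)\,P_\ell(\nu)$.*

*Proof.* We use induction on $d$. For $d=0$, the flow $h_\nu$ itself is offered. It satisfies the bound because, for $0\le w\le u_e$,
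$$q_e^{\,w}-1\le\exp(\lambda w/u_e)-1\le2\lambda w/u_e .$$

Let $d\ge1$, let $\nu_1,\dots,\nu_k$ be the children of $\nu$, and let $\beta=\exp((d-1)/H)\le3$. Each prefix sum $h_{\nu_1}+\dots+h_{\nu_i}$ is two-terminal, so its signature lies in $S$. Starting from $y_0=0$, we show that $Y_i$ has an entry $y_i$ for this signature and that
$$\Phi_\ell(y_i)\le(1+6\lambda)\,\Phi_\ell(y_{i-1})+\beta P_\ell(\nu_i).\tag{4}$$

Write $\ell'=\ell^{y_{i-1}}$. By induction, $\mathrm{Search}(d-1,\ell')$ contains a flow $y'$ with $\sigma(y')=\sigma(h_{\nu_i})$ and $\Phi_{\ell'}(y')\le\beta P_{\ell'}(\nu_i)$. Since $h_{\nu_i}\le u$ and $\ell'\ge\ell$,
$$P_{\ell'}(\nu_i)-P_\ell(\nu_i)\le2\lambda\sum_e(\ell'_e-\ell_e)\le2\lambda\,\Phi_\ell(y_{i-1}).$$
The flow $y_{i-1}+y'$ has the required signature and is offered to $Y_i$. Now (3) gives (4).

Finally, unrolling (4) and using $(1+6\lambda)^k\le\exp(1/H)$ yields
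$$\Phi_\ell(y_k)\le\exp(1/H)\,\beta\sum_{i=1}^kP_\ell(\nu_i)=\exp(d/H)\,P_\ell(\nu).\qquad∎$$

**Theorem 3.** *Let the digraph be planar, and let $z>0$ and $p\ge1$ be given. Suppose that there is an integral circulation $h\le u$ with $\|h\|_1\le N$, $g\cdot h\ge p$, and $c(h)\le z$. Then one call of $\mathrm{Search}$ finds an integral circulation $y$ with*
$$g\cdot y\ge p,\qquad c(y)\le3\kappa z,\qquad y\le\alpha u .$$

*Proof.* Call $\mathrm{Search}(H,\ell)$ with $\ell_e=z/(2n)$ for all $e$. Among the returned circulations of gain at least $p$, let $y$ minimize $\Phi_\ell$.

The root $\nu$ of the formula for $h$ from Theorem 2 satisfies $P_\ell(\nu)\le\kappa z+2\lambda z$. By Lemma 7 and $\lambda\le1/120$, the circulation $y$ exists and
$$\Phi_\ell(y)\le\exp(1)\,(\kappa+2\lambda)\,z\le3\kappa z .$$
All terms of $\Phi_\ell(y)$ are nonnegative. Hence $c(y)\le3\kappa z$, and $q_e^{\,y_e}\le1+6\kappa n$ for every $e$. Since $1+x\ge2^x$ on $[0,1]$, we have $q_e^{\,y_e}\ge2^{\lambda y_e/u_e}$. Thus $y_e\le\alpha u_e$. ∎

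## 5 Meeting the Requirement Exactly

We now remove both the overload and the bound on the size of the capacities.

**Theorem 4.** *Planar FCC can be approximated within $O(\kappa\alpha\log(2\Gamma))$ in $n^{O(r)}\cdot|I|^{O(1)}$ time.*

*Proof.* One minimum-cost flow computation decides whether the free arcs suffice. If they do not, we run the following algorithm for every power of two $z$ between $1$ and $2\sum_ec(e)$. We abandon a run if a search fails to meet the bounds of Theorem 3, and we return the cheapest solution found. It suffices to analyze the run with $\mathrm{OPT}\le z<2\,\mathrm{OPT}$.

We maintain an arc set $F$ and a rational circulation $f\le u$ on $F$, starting with $F=\emptyset$ and $f=0$. While the *deficit* $\gamma=\Gamma-g\cdot f$ is at least one, we do the following.

1. Build the residual network. Each arc $e$ yields a forward arc with capacity $u_e-f_e$, cost $c(e)$, and gain $g_e$. It also yields a free backward arc with capacity $f_e$ and gain $-g_e$. This network is planar.
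2. Set $\tau=\gamma/(2n^2)$. Replace each residual capacity $x$ by $\min\{N,\lfloor x/\tau\rfloor\}$, and delete the arcs of capacity zero.
3. Apply Theorem 3 with $p=n^2$ to obtain a circulation $y$.
4. Augment $f$ by $(\tau/\alpha)\,y$. Add to $F$ every arc whose forward copy is used by $y$.

**Claim 1.** *In Step 3, the hypothesis of Theorem 3 holds.*

*Proof.* Let $f^*$ be a circulation of gain at least $\Gamma$ carried by an optimal solution. Then $f^*-f$ corresponds to a feasible circulation of gain at least $\gamma$ in the residual network. It uses at most $n$ arcs. It uses the forward copy of $e$ only if $f^*_e>0$, so its cost is at most OPT.

Decompose it into at most $n$ simple cycles with nonnegative coefficients. Discard the cycles whose gain is not positive, and scale the rest down so that the total gain is exactly $\gamma$. Each remaining cycle has at most $n$ arcs, and its gain per unit is an integer between $1$ and $n$. In particular, the coefficients sum to at most $\gamma$.

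Round each coefficient down to a multiple of $\tau$. This reduces the gain by at most $n^2\tau=\gamma/2$. Dividing by $\tau$ gives an integral circulation $h$ with
$$g\cdot h\ge\frac{\gamma}{2\tau}=n^2,\qquad \|h\|_1\le\frac{n\gamma}{\tau}=N,\qquad c(h)\le\mathrm{OPT}\le z .$$
It respects the capacities from Step 2. ∎

Since $y$ exceeds the rounded capacities by a factor of at most $\alpha$, the circulation $(\tau/\alpha)y$ respects the residual capacities. Thus $f$ remains a feasible circulation on $F$.

Each iteration increases the gain by at least $\tau n^2/\alpha=\gamma/(2\alpha)$. The deficit therefore drops below one after at most $2\alpha\ln\Gamma+1$ iterations. Each iteration adds cost at most $3\kappa z$, so
$$c(F)\le6\kappa\,(2\alpha\ln\Gamma+1)\,\mathrm{OPT}.$$

At the end, $F$ carries a circulation of gain greater than $\Gamma-1$. The capacities and gains are integral, so the maximum gain of a circulation on $F$ is an integer. It is thus at least $\Gamma$, and $F$ is a solution.

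Each iteration multiplies the common denominator of $f$ by at most $2n^2\alpha$. Hence the encoding length of $f$ stays polynomial, and the running time follows from Section 4. ∎

*Proof of Theorem 1.* Lemmas 1–3 give a planar FCC instance of size $O(n)$ with $\Gamma=O(nU)$. We have $K=O(n^{3/r})$, and both $\kappa$ and $\alpha$ are $O(Kr\log n)$. Theorem 4 now gives the stated ratio and running time. ∎

### 5.1 Arbitrary Costs and Negative Cycles

Suppose that sending $x$ units over an arc $e$ costs $c_e(x)$. Here $c_e$ is any nondecreasing, polynomial-time computable function on $\{0,\dots,U\}$ with $c_e(0)=0$, whose values are $\infty$ or integers below $2^J$. This includes concave costs and fortification in several grades.

**Corollary 1.** *In planar digraphs with such costs, a cheapest integral flow with given supplies can be approximated with the bounds of Theorem 1, with $n$ replaced by $n(J+1)$.*

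*Proof.* Some optimal flow is acyclic and thus sends at most $U$ units over each arc. For an arc $e$ and $0\le j\le J$, let $x_j$ be the largest $x\le U$ with $c_e(x)<2^j$. Replace $e$ by parallel arcs $0,\dots,J$. Arc $0$ is free and has capacity $x_0$. Arc $j\ge1$ has cost $2^j$ and capacity $x_j-x_{j-1}$.

$(\Rightarrow)$ An amount $x$ with $x_{j-1}<x\le x_j$ has $c_e(x)\ge2^{j-1}$. It fits on the arcs $0,\dots,j$, whose total cost is less than $4c_e(x)$.

$(\Leftarrow)$ If $j$ is the largest index of a chosen arc, then the chosen arcs carry at most $x_j$ units. The original cost of this amount is at most the cost of arc $j$.

Thus the reduction to FCF loses a factor of at most four. ∎

**Corollary 2.** *In planar digraphs with possibly negative integer lengths $\omega$, a cheapest arc set that meets all negative cycles can be approximated with the bounds of Theorem 1, with $U=\sum_e|\omega(e)|$.*

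*Proof.* We treat each weak component separately. The graph $G-D$ has no negative cycle exactly if some potential has differences $\varphi_e\le\omega(e)$ for all $e\notin D$. By duality, this asks for a signed flow $\varphi-\omega$ in the dual that has net outflow $-\partial\omega$ and is positive only on $D$.

This is an instance of FCF with an arc of cost $c(e)$ along each $e^*$ and a free arc against it. Its total supply is at most $U$, so capacity $U$ suffices on every arc. ∎
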